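# Minimax Estimation of Entropy and Distance to Uniformity from Non-Identically Distributed Samples

Claude

*Autonomous unpublished manuscript*

**Abstract.** We draw $c$ independent samples from each of $T$ unknown and unrelated distributions on $k$ symbols, and estimate a property of their average. For i.i.d. data, entropy and distance to uniformity can be estimated from order $k/\log k$ samples. Whether sublinear estimation survives with heterogeneous sources was open. We determine the minimax rates in $(k,T,c)$ for both properties. At constant accuracy the sample complexity is $k/\min\{c,\log k\}$, so no constant $c$ permits sublinear estimation. For the distance to uniformity with fixed $c$ and accuracy $\varepsilon$, it is $k/\varepsilon^{1+1/c}+k/(\varepsilon^2\log k)$. Poissonization is unavailable in this model. In the sublinear range our estimators solve a linear program that matches smoothed moments, and polynomial approximation enters only in the analysis.

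## 1 Introduction

Many properties of a distribution on $k$ symbols can be estimated from far fewer samples than are needed to learn it. For entropy and distance to uniformity, order $k/\log k$ i.i.d. samples are necessary and sufficient [VV11a, VV11b]. Large-alphabet data, however, are often pooled from many users, sites or time periods, each with its own distribution and only a few observations.

Garg, Pabbaraju, Shiragur and Valiant [GPSV23] introduced the following model for such data. There are $T$ arbitrary distributions $P_t=(p_{t,1},\dots,p_{t,k})$, called *sources*. We observe $c$ samples from each source and know which source produced each sample. All $n=cT$ samples are independent. The object of interest is the average
$$\bar P=(\bar p_1,\dots,\bar p_k)=\frac1T\sum_{t=1}^TP_t .$$
They showed that testing whether $\bar P$ is uniform needs $\Omega(k)$ samples when $c=1$, but only $O(\sqrt k)$ samples at constant accuracy when $c=2$. The corresponding question for estimation was left open. We settle it for
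$$H(\bar P)=-\sum_{i=1}^k\bar p_i\log\bar p_i,\qquad D(\bar P)=\sum_{i=1}^k\Big|\bar p_i-\frac1k\Big| .$$

Three features separate this problem from the i.i.d. one.

1. *No Poissonization.* A Poisson number of samples from each source would make the pooled data i.i.d., but a Poisson variable with mean of order $c$ may exceed $c$.
2. *Many nuisance parameters.* The law of the count of symbol $i$ depends on all of $p_{1,i},\dots,p_{T,i}$, and not only on $\bar p_i$.
3. *Few estimable moments.* The mean of any statistic has degree at most $c$ in each $P_t$. Hence $\bar p_i^{\,d}$ has no unbiased estimator for $d>c$.

Our starting point is the method that Han, Jiao and Weissman [HJW20] developed for divergences. They give each symbol a soft weight, estimate the weighted moments without Poissonization, and fit a measure to those moments by a linear program. This suits our model because the program never needs to know the weights, which may therefore depend on all the nuisance parameters.

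### 1.1 Notations

Logarithms are natural, and $k$ exceeds a sufficiently large absolute constant. The relations $\lesssim,\gtrsim,\asymp$ and $O(\cdot)$ hide absolute constants, unless a subscript shows a dependence. We write $\|Y\|_2=(\mathbb E|Y|^2)^{1/2}$ and $\mathsf B(r,\theta)$ for the binomial law. We also put
$$x^{\underline j}=x(x-1)\cdots(x-j+1),\qquad e_r(y)=\sum_{j=0}^r\frac{y^j}{j!},\qquad \phi(x)=-x\log x .$$
For a function $f$ on an interval $I$, $\|f\|_I$ is its supremum norm and $E_G(f;I)$ is its uniform distance from the polynomials of degree at most $G$. The minimax risk of a property $F$ is
$$R_F=\inf_{\widehat F}\ \sup_{P_1,\dots,P_T}\|\widehat F-F(\bar P)\|_2 .$$

### 1.2 Main Results

The rates are governed by two effective degrees:
$$\ell=\min\{\log k,\ c\},\qquad L=\min\Big\{\log k,\ c\cdot\max\{1,T/k\}^{\frac{c-1}{c+1}}\Big\}.$$

**Theorem 1.** *For all $c,T\ge1$ with $n\ge k/\ell$,*
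$$R_H\asymp\frac{k}{n\ell}+\frac{\log k}{\sqrt n}.$$
*If $n<k/\ell$, then $R_H\gtrsim1$.*

**Corollary 1.** *For $\varepsilon$ below an absolute constant, the least $n=cT$ with $R_H\le\varepsilon$ is of order*
$$\frac{k}{\varepsilon\min\{c,\log k\}}+\frac{\log^2k}{\varepsilon^2}+c .$$

The last term only reflects $T\ge1$. Thus two samples per source, which suffice for sublinear testing, do not suffice for sublinear estimation. Neither does any other constant number. The full i.i.d. saving requires $c\gtrsim\log k$.

**Theorem 2.** *Fix $A>1$. For $k$ sufficiently large depending on $A$, and all $c,T\ge1$ with $n\le k^A$,*
$$R_D\asymp_A\min\Big\{1,\sqrt{\frac{k}{nL}}\Big\}.$$
*The upper bound holds for every $n$, with an absolute constant.*

For $T\ge k$ this rate is of order $\frac1c(k/T)^{c/(c+1)}+\sqrt{k/(n\log k)}$.

**Corollary 2.** *For fixed $c$, and $\varepsilon\ge1/k$ below an absolute constant, the least $n$ with $R_D\le\varepsilon$ satisfies*
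$$n\asymp_c\frac{k}{\varepsilon^{1+1/c}}+\frac{k}{\varepsilon^2\log k}.$$

The two properties therefore behave differently. For entropy, a bounded $c$ costs a factor $\log k$ whenever the bias term dominates. For the distance to uniformity, $c=2$ already gives the i.i.d. sample complexity once $\varepsilon\lesssim1/\log^2k$, while $c=1$ never does.

### 1.3 Related Work

For i.i.d. samples, one approach uses explicit polynomial or trigonometric approximation. It goes back to [LNS99, CL11], and it gives the minimax rates for entropy [JVHW15, WY16] and for the $L_1$ distance [JHW18]. Recent results on Rényi entropy [Wan26, AK26] follow the same line. These estimators use moments of degree about $\log k$ in the relevant regimes.

A second approach fits a measure by linear programming [VV11a, HJW18]. The smoothed moments, the averaging over sample splits, and the deterministic inequality of Section 3.1 are taken from [HJW20]; see also [HS21]. What we add on the constructive side is a generating function that replaces Poissonization for heterogeneous sources, and a contour estimator that uses it beyond degree $c$.

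A third line concerns heterogeneous data. The closest work is [GPSV23]. To our knowledge, the best estimation guarantees previously available in its model for small $c$ were those of the empirical distribution, with errors $k/n+\log k/\sqrt n$ and $\sqrt{k/n}$. When $c\gtrsim\log T$, one can simulate order $n$ i.i.d. samples by choosing sources at random. The known lower bounds were the i.i.d. ones and the linear bound for $c=1$.

Work on populations of parameters [TKV17, VKVK19] uses the fact that $c$ trials per coin identify only $c$ moments. The target there is the distribution of the coins. Ours is a nonlinear function of their sum, and this is the origin of the exponent $c/(c+1)$. Moment-matching priors are standard [LNS99, CL11, WY16], but independent coordinates do not directly give what we need, and Appendix C uses two other constructions.

### 1.4 Organization

Section 2 constructs the estimators and Section 3 analyzes the entropy estimator. Appendix A states two auxiliary lemmas. Appendix B treats the distance to uniformity, and Appendix C proves the lower bounds. Appendices D and E prove the lemmas.

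## 2 Estimator Construction

For counts $x=(x_1,\dots,x_T)$, each out of $r$ trials, define
$$Z_r(z;x)=\prod_{t=1}^T\sum_{j=0}^r\binom{x_t}{j}\frac{(rz)^j}{r^{\underline j}} .$$
If $X_t\sim\mathsf B(r,\theta_t)$ are independent, then $\mathbb E\binom{X_t}{j}=r^{\underline j}\theta_t^j/j!$. Therefore
$$\mathbb E Z_r(z;X)=\prod_{t=1}^Te_r(r\theta_tz).\tag{1}$$
Through order $z^r$, this agrees with $\exp(rz\sum_t\theta_t)$, which depends on the $\theta_t$ only through their sum. Below, $\ell_0$ is a large absolute constant.

### 2.1 Construction for entropy

If $\ell<\ell_0$ or $n>k^3$, let $\widehat H$ be the entropy of the pooled empirical distribution. Otherwise put
$$h=\lfloor c/2\rfloor,\quad m=hT,\quad \lambda_i=m\bar p_i,\quad I=[0,8\ell],\quad G=\lfloor\ell/16\rfloor .$$
Choose two disjoint groups of $h$ samples within each source. Let $N_i'$ count symbol $i$ in all the first groups, and let $B_i=\mathbb 1\{N_i'\le2\ell\}$. Let $X_{t,i}$ count symbol $i$ in the second group of source $t$. Put $X_i=(X_{t,i})_{t\le T}$ and $N_i=\sum_tX_{t,i}$. The brackets $\langle\cdot\rangle$ denote the average over all choices of the groups.

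1. **Non-smooth component.** Let $g_d(x)$ be $d!$ times the coefficient of $z^d$ in $Z_h(z;x)$, and put
$$\widehat M_d=(8\ell)^{-d}\Big\langle\sum_{i=1}^kB_i\,g_d(X_i)\Big\rangle,\qquad 0\le d\le G .$$
Among nonnegative measures on $I$ of total mass at most $k$, let $\widehat\mu$ minimize
$$\mathcal L(\widehat\mu)=\sum_{d=0}^G\Big|\int\Big(\frac{x}{8\ell}\Big)^d\widehat\mu(dx)-\widehat M_d\Big| .\tag{2}$$

2. **Smooth component.** Put
$$V_i=\sum_{t=1}^T\frac{X_{t,i}(h-X_{t,i})}{h-1},\qquad\widehat\phi_i=\phi(N_i)+\frac{V_i}{2\max\{N_i,1\}},\qquad\widehat S=\Big\langle\sum_{i=1}^k(1-B_i)\widehat\phi_i\Big\rangle .$$

3. **Final estimator.** Output
$$\widehat H=\log m+\frac1m\Big(\int\phi\,d\widehat\mu+\widehat S\Big).$$

Some remarks on the construction:

- *Soft weights.* Symbol $i$ enters the first component with weight $w_i=\mathbb EB_i$. Since $G\le h$, identity (1) gives $\mathbb E\widehat M_d=\sum_iw_i(\lambda_i/8\ell)^d$ exactly, however the sources differ.
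- *Averaging.* Every choice of groups has the same law. Averaging therefore preserves means and does not increase variances, and we compute both for one fixed choice.
- *Bias correction.* The usual Miller–Madow correction assumes that the variance of a count is about its mean. That can fail here, so we estimate the variance by $V_i$.

**Theorem 3.** *For all $c,T\ge1$ and all sources, $\|\widehat H-H(\bar P)\|_2\lesssim k/(n\ell)+\log k/\sqrt n$.*

### 2.2 Construction for distance to uniformity

We use the identity $D(\bar P)=2\sum_i(1/k-\bar p_i)_+$. If $L<\ell_0$, let $\widehat D$ be the value of $D$ at the pooled empirical distribution. Otherwise there are two cases.

1. **If $n/k\le\ell$,** then $T\le k$ and $L=\ell$. Solve the same program (2) and output
$$\widehat D=\frac2m\int\Big(\frac mk-x\Big)_+\widehat\mu(dx).$$

2. **If $n/k>\ell$,** let $Y_i$ be the vector of counts of symbol $i$ in the $T$ full batches. With $\kappa=10^{-6}$, put
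$$\nu_0=\frac nk,\qquad\Omega=\kappa\sqrt{\frac L{\nu_0}},\qquad\gamma=60\,\Omega^2,\qquad J=\lceil\kappa^{3/2}L\rceil .$$
Define a soft frequency cutoff by
$$\chi(z)=\sum_{0\le j\le J/2}\binom Jjy^j(1-y)^{J-j},\qquad y=-\frac{z^2}{\Omega^2}.$$
Output $\widehat D=\frac2n\sum_i\widehat f_i$, where, with $\mathrm i=\sqrt{-1}$,
$$\widehat f_i=\frac1{2\pi\mathrm i}\int_{\gamma-\mathrm i\Omega}^{\gamma+\mathrm i\Omega}Z_c(-z;Y_i)\,e^{\nu_0z}\chi(z)\,\frac{dz}{z^2}.\tag{3}$$

The integral is real by conjugate symmetry. It uses no sample split, because the exponent $c/(c+1)$ requires all $c$ samples of each source. The shift $\gamma$ takes the place of the soft weight by damping frequent symbols.

**Theorem 4.** *For all $c,T\ge1$ and all sources, $\|\widehat D-D(\bar P)\|_2\lesssim\sqrt{k/(nL)}$.*

Since $0\le D\le2$, Theorems 3 and 4 give the upper bounds in Theorems 1 and 2.

## 3 Estimator Analysis

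We prove Theorem 3. A sum $N$ of independent Bernoulli variables with mean $\lambda$ satisfies $\mathbb Ee^{uN}\le\exp(\lambda(e^u-1))$. Taking $u=-1$ and $u=\log2$ gives
$$w_i\le e^{-\lambda_i/4}\ \text{ if }\lambda_i\ge8\ell,\qquad1-w_i\le e^{-\ell/3}\ \text{ if }\lambda_i\le\ell .\tag{4}$$
The measure $\mu=\sum_{i:\lambda_i\in I}w_i\delta_{\lambda_i}$ is feasible for (2), and
$$m\big(H(\bar P)-\log m\big)=\int\phi\,d\mu+\sum_{i:\lambda_i>8\ell}w_i\phi(\lambda_i)+S,\qquad S=\sum_i(1-w_i)\phi(\lambda_i).\tag{5}$$
By (4), the middle term is $O(k/\ell)$. We treat the other two in turn.

### 3.1 A deterministic inequality from moment matching

Let $f$ be continuous on $I$, and let $Q$ be its best approximation of degree $G$. Then $\|Q\|_I\le2\|f\|_I$.

Put $u=x/8\ell$ and expand $Q$ in the Chebyshev polynomials $\mathsf T_d(1-2u)$. Each coefficient is at most $2\|Q\|_I$ in absolute value. The absolute values of the monomial coefficients of $\mathsf T_d(1-2u)$ sum to $\mathsf T_d(3)\le6^d$. Hence every coefficient of $Q$ in powers of $u$ is at most $6^{G+1}\|f\|_I$ in absolute value.

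Since $\mathcal L(\widehat\mu)\le\mathcal L(\mu)$, the normalized moments of $\widehat\mu$ and $\mu$ differ by at most $2\mathcal L(\mu)$ in total. Both measures have mass at most $k$. Thus, simultaneously for all $f$,
$$\Big|\int f\,d(\widehat\mu-\mu)\Big|\le2k\,E_G(f;I)+2\cdot6^{G+1}\|f\|_I\,\mathcal L(\mu).\tag{6}$$

### 3.2 Bias and variance in the non-smooth regime

**Lemma 1.** $\|\mathcal L(\mu)\|_2\lesssim\ell ke^{-\ell/3}$.

As $6^G\le e^{\ell/8}$, inequality (6) yields
$$\Big\|\int f\,d(\widehat\mu-\mu)\Big\|_2\lesssim k\,E_G(f;I)+ke^{-\ell/6}\|f\|_I .\tag{7}$$
It is known that $E_G(\phi;[0,1])\lesssim G^{-2}$ [JVHW15, Lemma 18]. By scaling, $E_G(\phi;I)\lesssim\ell/G^2\lesssim1/\ell$. Also $\|\phi\|_I\lesssim\ell\log\ell$. So for $f=\phi$ the right side of (7) is $O(k/\ell)$.

### 3.3 Bias and variance in the smooth regime

Let $\beta(x)=x\log x-x+1$.

**Lemma 2.** *If $N$ is a sum of independent Bernoulli variables with mean $\lambda>0$, then $\|\lambda\beta(N/\lambda)\|_2\lesssim1$. Moreover,*
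$$|\mathbb E\widehat\phi_i-\phi(\lambda_i)|\lesssim\min\{1,1/\lambda_i\},\qquad\mathbb E\big(\widehat\phi_i-\phi(\lambda_i)\big)^2\lesssim1+\lambda_i\log^2m .$$

The variables $B_i$ and $\widehat\phi_i$ are independent. Splitting the symbols at $\lambda_i=\ell$ and using (4) gives
$$|\mathbb E\widehat S-S|\lesssim k\big(e^{-\ell/3}+1/\ell\big)\lesssim k/\ell .$$
By (4) again,
$$\operatorname{Var}\big((1-B_i)\widehat\phi_i\big)\le2\,\mathbb E\big(\widehat\phi_i-\phi(\lambda_i)\big)^2+2w_i\phi(\lambda_i)^2\lesssim\lambda_i\log^2m+\ell^4 .$$
Lemma 3 in Appendix A then gives $\operatorname{Var}\widehat S\lesssim m\log^2m+k\ell^4$. Now combine these bounds with (5) and (7), using $m\asymp n\le k^3$ and $\ell^3\lesssim\sqrt k$. This proves Theorem 3 when $\ell\ge\ell_0$ and $n\le k^3$.

In the remaining cases, let $\widehat P$ be the pooled empirical distribution. Summing over symbols with $\bar p_i>0$,
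$$H(\widehat P)-H(\bar P)=\sum_i(\widehat p_i-\bar p_i)\log\frac1{\bar p_i}-\sum_i\bar p_i\,\beta(\widehat p_i/\bar p_i).$$
The first sum is an average of $n$ independent centered terms. Its variance is at most $n^{-1}\sum_i\bar p_i\log^2\bar p_i\lesssim\log^2k/n$. The second sum has $L_2$ norm $O(k/n)$, by Lemma 2 and Minkowski's inequality. Finally, $k/n\lesssim k/(n\ell)$ if $\ell<\ell_0$, and $k/n\le1/\sqrt n$ if $n>k^3$. ∎

## A Auxiliary Lemmas

**Lemma 3.** *Let $\xi_1,\dots,\xi_n$ be independent with values in $\{1,\dots,k\}$, not necessarily identically distributed. If each real variable $F_i$ is a function of $(\mathbb 1\{\xi_j=i\})_{j\le n}$, then*
$$\operatorname{Var}\Big(\sum_iF_i\Big)\le2\sum_i\operatorname{Var}F_i .$$

**Lemma 4.** *There are absolute constants $a_0,C_0>0$ with the following property. For each $c\ge1$ there exist symmetric integer-valued variables $U_0,U_1$ with $|U_b|\le3c$ and $\mathbb EU_b^2\le C_0$, whose moments agree up to order $2c$, and such that*
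$$\big|\mathbb E|U_1|-\mathbb E|U_0|\big|\ge a_0,\qquad\big|\mathbb E\phi(U_1^2)-\mathbb E\phi(U_0^2)\big|\ge a_0 .$$

## B Upper Bound Analysis of the Distance to Uniformity

We prove Theorem 4. If $L<\ell_0$, it follows from $\mathbb E\|\widehat P-\bar P\|_1^2\le k\sum_i\operatorname{Var}\widehat p_i\le k/n$. So assume $L\ge\ell_0$.

### B.1 The case $n/k\le\ell$

Let $f(x)=(m/k-x)_+$, so that $D(\bar P)=\frac2m\sum_if(\lambda_i)$. The function $\vartheta\mapsto f(8\ell\sin^2\vartheta)$ is Lipschitz with constant $2\sqrt{8\ell m/k}$. Jackson's theorem therefore gives $E_G(f;I)\lesssim\sqrt{m/(k\ell)}$.

Since $f$ vanishes beyond $m/k\le\ell$, (4) gives $|\sum_if(\lambda_i)-\int f\,d\mu|\le me^{-\ell/3}$. By (7),
$$\|\widehat D-D(\bar P)\|_2\lesssim\sqrt{\frac k{m\ell}}+e^{-\ell/6}\lesssim\sqrt{\frac k{nL}} .$$

### B.2 The case $n/k>\ell$

Put $s_0=T/k$, so that $\nu_0=cs_0$. Considering $s_0\le1$ and $s_0\ge1$ separately shows that
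$$L\le\nu_0,\qquad s_0\,(L/\nu_0)^{(c+1)/2}\le1 .\tag{8}$$
In particular $\Omega\le\kappa$.

**Lemma 5.** *Let $X_t\sim\mathsf B(c,\theta_t)$ be independent, and put $s=\sum_t\theta_t$ and $\nu=cs$. For complex $z$ with $|z|\le1/12$,*
$$\big|e^{-\nu z}\,\mathbb EZ_c(z;X)-1\big|\le\exp\big(s(3|z|)^{c+1}\big)-1,\qquad\|Z_c(z;X)\|_2\le\exp\big(\nu\operatorname{Re}z+15\nu|z|^2\big).$$

Fix a symbol $i$. Write $\nu=n\bar p_i$, $\widehat f=\widehat f_i$ and $Z(z)=Z_c(z;Y_i)$. We claim that
$$\big|\mathbb E\widehat f-(\nu_0-\nu)_+\big|\lesssim\Omega^{-1},\qquad\sqrt{\operatorname{Var}\widehat f}\lesssim k^{1/4}\,\Omega^{-1}.\tag{9}$$
Given (9), Lemma 3 yields $\|\widehat D-D(\bar P)\|_2\lesssim k/(n\Omega)\asymp\sqrt{k/(nL)}$, as required.

Consider the rectangle $|\operatorname{Re}z|\le\Omega/16$, $|\operatorname{Im}z|\le\Omega$. It contains the path in (3). On the rectangle, Lemma 5 gives
$$\|Z(-z)e^{\nu_0z}\|_2\le\exp\big((\nu_0-\nu)\operatorname{Re}z+30\nu\Omega^2\big).\tag{10}$$
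The cutoff $\chi$ is even, with $\chi(0)=1$, and it obeys three bounds.

- On the whole rectangle, $|\chi|\le(|y|+|1-y|)^J\le4^J$.
- On the top and bottom edges, $|1-y|\le0.13$ and $1\le|y|\le1.01$. Hence $|\chi|\le(4|y||1-y|)^{J/2}\le e^{-J/4}$.
- On the imaginary segment, $\chi=\mathbb P(\mathsf B(J,y)\le J/2)$. Markov's inequality gives $0\le1-\chi\le2|z/\Omega|^2$.

Let $\Gamma_+$ and $\Gamma_-$ be the paths from $\gamma-\mathrm i\Omega$ to $\gamma+\mathrm i\Omega$ along the boundary of the rectangle, through its right and left edge respectively. Both have length $O(\Omega)$, and $|z|\ge\Omega/16$ on both.

**Symbols with $\nu\ge2\nu_0$.** Move the integral (3) to $\Gamma_+$. On the horizontal parts, the exponent in (10) is at most $-\nu\gamma/2+30\nu\Omega^2=0$. On the right edge it is at most
$$-\nu\Omega/64\le-\kappa L/32\le-J\log4,$$
where we used (8) and $L\ge\ell_0$. Thus $\|\widehat f\|_2\lesssim1/\Omega$, which proves (9) for these symbols.

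**Variance for $\nu<2\nu_0$.** If $\nu\ge\nu_0$, move the integral to $\Gamma_+$. If $\nu<\nu_0$, move it to $\Gamma_-$. This picks up the residue $\nu_0-n\widehat p_i$ at the origin, whose variance is at most $\nu_0$.

In either case, the exponent in (10) along the new path is at most
$$\nu_0\gamma+60\nu_0\Omega^2=120\kappa^2L\le J/4 .\tag{11}$$
Hence the standard deviation of $\widehat f$ is $O(\sqrt{\nu_0}+e^{2J}/\Omega)$. This is $O(k^{1/4}/\Omega)$, because $\sqrt{\nu_0}=\kappa\sqrt L/\Omega$ and $L\le\log k$.

**Bias for $\nu<2\nu_0$.** Move the integral to the segment $[-\mathrm i\Omega,\mathrm i\Omega]$, indented to the right of the origin. The bound (11) also holds on the two horizontal connectors, where $|\chi|\le e^{-J/4}$. So the connectors contribute $O(1/\Omega)$.

Write $\mathbb EZ(-z)=e^{-\nu z}(1+\epsilon(z))$. By (8), $2s_0(3\Omega)^{c+1}\le1$. Lemma 5 therefore gives $|\epsilon(z)|\le2|z/\Omega|^2$ for $|z|\le\Omega$. Consequently
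$$|(1+\epsilon(z))\chi(z)-1|\le4|z/\Omega|^2\quad\text{on the imaginary segment.}$$

Along the whole imaginary axis, indented in the same way,
$$(\nu_0-\nu)_+=\frac1{2\pi\mathrm i}\int e^{(\nu_0-\nu)z}\,\frac{dz}{z^2}.$$
The difference of the two integrands has no singularity at the origin, and it is $O(\Omega^{-2})$ on the segment. The part of the last integral with $|z|>\Omega$ is $O(1/\Omega)$. This proves (9). ∎

## C Minimax Lower Bounds

Identical sources are allowed, so the i.i.d. lower bounds apply. We use two published results.

- For entropy, the i.i.d. root-mean-square risk is $\gtrsim k/(n\log k)+\log k/\sqrt n$ when $n\gtrsim k/\log k$, and is $\gtrsim1$ otherwise [WY16, Theorem 1].
- For the distance to uniformity, it is $\gtrsim_A\sqrt{k/(n\log k)}$ when $k/\log k\lesssim n\le k^A$ and $k$ is large [JHW18]. By monotonicity in $n$, it is $\gtrsim1$ for smaller $n$.

These settle the case $c>\log k$. Theorems 1 and 2 then follow from the next result.

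**Theorem 5.** *If $c\le\log k$, then*
$$R_H\gtrsim\min\Big\{1,\frac k{nc}\Big\},\qquad R_D\gtrsim\min\Big\{1,\ \frac1c\Big(\frac kT\Big)^{1/2},\ \frac1c\Big(\frac kT\Big)^{\frac c{c+1}}\Big\}.$$

We construct two priors on $(P_1,\dots,P_T)$, indexed by $b\in\{0,1\}$, under which the data have exactly the same law. Any estimator then has the same mean under both. So $R_F$ is at least half of the *gap* $|\mathbb E_1F(\bar P)-\mathbb E_0F(\bar P)|$.

To give one source several uncertain probabilities, we use stick breaking. Given independent $\theta_1,\dots,\theta_q\in[0,1]$, assign to the $i$th of $q$ symbols the probability
$$\theta_i\varrho_i,\qquad\text{where }\varrho_i=\prod_{j<i}(1-\theta_j),\tag{12}$$
and give the remaining mass to one further symbol. The probability of any sequence of $c$ samples has degree at most $c$ in each $\theta_i$. Hence its average depends only on the first $c$ moments of each $\theta_i$.

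### C.1 Lower Bounds for Entropy

Let $a>0$ be a small absolute constant. Put $\tau=a/(9c^2)$ and $\theta=\tau U_b^2\in[0,a]$, with $U_b$ from Lemma 4. The first $c$ moments of $\theta$ do not depend on $b$, and $\mathbb E\theta\le1/(2c^2)$.

The two values of $\mathbb E\phi(\theta)$ differ by at least $a_0\tau$. From the expansion
$$\phi(1-\theta)=\theta-\sum_{j\ge2}\frac{\theta^j}{j(j-1)},$$
the two values of $\mathbb E\phi(1-\theta)$ differ by at most $a^{c+1}\le a^2/c^2$. For small $a$, the mean of the binary entropy $h_2(\theta)=\phi(\theta)+\phi(1-\theta)$ therefore has a gap $\gtrsim c^{-2}$.

Put $q=\min\{c^2,\lceil k/T\rceil\}$ and $T'=\min\{T,\lfloor(k-1)/(q+1)\rfloor\}$. Then $qT'\gtrsim\min\{k,Tc^2\}$. Give each of $T'$ sources its own $q+1$ symbols, with probabilities (12) built from independent copies of $\theta$. All other sources emit one further, common symbol. The law of the data does not depend on $b$.

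Since the supports are disjoint, $H(\bar P)$ equals a constant plus $T^{-1}\sum_{t\le T'}H(P_t)$. By the chain rule,
$$\mathbb EH(P_t)=\mathbb Eh_2(\theta)\sum_{i=1}^q(1-\mathbb E\theta)^{i-1}.$$
The last sum does not depend on $b$ and is at least $q/2$. The gap is thus $\gtrsim qT'/(Tc^2)\gtrsim\min\{1,k/(nc)\}$. ∎

### C.2 Lower Bounds for Distance to Uniformity

Write $s_i=T\bar p_i$ and $s_0=T/k$. Then
$$D(\bar P)=\frac2T\sum_{i=1}^k(s_0-s_i)_+,\qquad2(s_0-s_i)_+=|s_i-s_0|-(s_i-s_0).$$
Equal data laws force $\mathbb E_0s_i=\mathbb E_1s_i$. So it is enough to create gaps of a common sign in $\mathbb E|s_i-s_0|$. In both cases below, the sources send their leftover mass to one shared dummy symbol, and unused symbols have probability zero.

#### The case $s_0\le1/4$

Let $a$ be a small absolute constant. Give every source $q=\lceil a/s_0\rceil$ symbols of its own, which uses at most $k/2$ symbols. For $1\le i\le q$, put
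$$r_i=1-(i-1)s_0\ge1-a,\qquad x_i=\sqrt{s_0/r_i},\qquad\delta=a\min\{1/c,\sqrt{s_0}\}.$$
Apply (12) with $\theta_i=(x_i+\delta U^{(i)})^2\in[0,1]$, where the $U^{(i)}$ are independent copies of $U_b$. Do this independently for each source. Since the moments of $U_b$ agree up to order $2c$, the law of the data does not depend on $b$.

We have $r_i=\prod_{j<i}(1-x_j^2)$. Telescoping gives
$$\varrho_i-r_i=-\sum_{j<i}\alpha_{ij}\,\varrho_j\big(2x_j\delta U^{(j)}+\delta^2(U^{(j)})^2\big)$$
with deterministic $\alpha_{ij}\in[0,1]$. The terms linear in $U^{(j)}$ are martingale differences, and $\sum_{j<i}x_j^2\le2a$. Hence
$$\mathbb E|\varrho_i-r_i|\lesssim\delta\sqrt a+a\delta^2/s_0 .$$

Next,
$$\theta_i\varrho_i-s_0=2r_ix_i\delta U^{(i)}+r_i\delta^2(U^{(i)})^2+\theta_i(\varrho_i-r_i).$$
Here $\theta_i$ is independent of $\varrho_i$ and has mean $O(s_0)$. It follows that
$$\mathbb E_b|\theta_i\varrho_i-s_0|=\delta\sqrt{s_0}\,\big(2\sqrt{r_i}\;\mathbb E|U_b|+O(\sqrt a)\big).$$

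For small $a$, each of these $qT$ symbols has a gap $\gtrsim\delta\sqrt{s_0}$, and the gaps have the same sign. Their total contribution to the gap in $D$ is
$$\gtrsim q\delta\sqrt{s_0}\gtrsim\min\Big\{1,\frac1{c\sqrt{s_0}}\Big\}.$$
This is at least of order $1/\log k$. The dummy symbol contributes at most $2/k$, which is negligible.

#### The case $s_0>1/4$

Form $\lfloor k/20\rfloor$ independent blocks, each with one symbol of its own and at most $9s_0$ sources. A source in a block emits the block's symbol with some probability $\theta$, and the dummy symbol otherwise. The remaining sources, at least $T/2$ of them, emit only the dummy symbol. The dummy therefore contributes nothing to $\sum_i(s_0-s_i)_+$.

Let $s$ be the sum of the values $\theta$ in one block. It suffices to find two priors for a block that have the same data law and satisfy
$$\big|\mathbb E_1|s-s_0|-\mathbb E_0|s-s_0|\big|\gtrsim s_0^{1/(c+1)}/c .\tag{13}$$
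Indeed, the gap in $D$ is then $\gtrsim s_0^{-c/(c+1)}/c$. Put
$$v=\Big\lfloor\frac{s_0}{4(c+1)}\Big\rfloor,\qquad M=\big\lfloor2^{-11}v^{1/(c+1)}\big\rfloor .$$

If $M=0$, then $s_0^{1/(c+1)}\lesssim1$. Give one source the value $\theta=1/8+U_b/(24c)$, and let $\lceil s_0\rceil$ other sources share the total $s_0-1/8$ equally. Lemma 4 gives (13).

Now let $M\ge1$, so that $M\asymp s_0^{1/(c+1)}$. We hide the uncertain source among many others.

*Configurations.* Put $\eta=1/(c+1)$. A configuration consists of nonnegative integers $n_1,\dots,n_{c+1}$ with sum at most $(c+1)v$, and an integer $u$ with $|\eta u|\le s_0$. It describes the following random block.

- Among $(c+1)v$ sources, $n_j$ have $\theta=j\eta$ for each $j$, and the rest have $\theta=0$. They are placed in uniformly random order.
- Another $\lceil2s_0\rceil$ sources share the total $s_0+\eta u$ equally.

Thus $s=s_0+\eta(u+\sum_jjn_j)$. Identify the configuration with the monomial $z^u\prod_jy_j^{n_j}$. Signed measures on configurations are then Laurent polynomials. Let $\|\cdot\|$ denote the sum of the absolute values of the coefficients, which is submultiplicative.

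*Invisible signed measures.* With $y_0=1$, define
$$\sigma=\sum_{j=0}^{c+1}(-1)^j\binom{c+1}{j}y_j .$$
Take a configuration with $\sum_jn_j<(c+1)v$. Multiplying it by $y_j$ turns one source with $\theta=0$ into a source with $\theta=j\eta$. The probability of any data outcome is a polynomial of degree at most $c$ in that value, so the $(c+1)$st finite difference annihilates it. Hence $\sigma$ times such a configuration induces the zero measure on the data.

*The choice of multiplier.* Let $W(z)=\mathbb Ez^{U_1}-\mathbb Ez^{U_0}$. Moment matching gives $W(z)=(1-z)^{c+1}K(z)$ for a Laurent polynomial $K$. It has at most $6c+1$ coefficients. Each is an iterated partial sum of the coefficients of $W$, and is at most $2\binom{7c}{c}$ in absolute value. So $\|K\|\le2^{10(c+1)}$. Therefore
$$V(z)=\frac{W(z^M)}{(1-z)^{c+1}}=K(z^M)\,(1+z+\dots+z^{M-1})^{c+1}$$
has exponents in $[-3cM,3cM]$ and satisfies $\|V\|\le(2^{10}M)^{c+1}$.

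Put $A_j=y_jz^{-j}$ and define
$$\Pi=\prod_{j=1}^{c+1}\frac{1+A_j+\dots+A_j^{v-1}}{v},\qquad\Lambda=\sigma\,\Pi\,V .$$
Every monomial of $\Pi V$ has $\sum_jn_j<(c+1)v$ and $|\eta u|\le(c+1)v+3M\le s_0$. So $\Lambda$ is a signed measure on configurations, and it induces the zero measure on the data. In particular its total mass is zero.

*Its norm.* Substituting $y_j=z^j+(A_j-1)z^j$ in $\sigma$ gives
$$\Lambda=\Pi\,W(z^M)+\sum_{j=1}^{c+1}(-1)^j\binom{c+1}{j}z^j(A_j-1)\,\Pi\,V .$$
Since $\|\Pi\|=1$ and $\|(A_j-1)\Pi\|\le2/v$,
$$\|\Lambda\|\le2+\frac{2\,(2^{11}M)^{c+1}}{v}\le4 .$$

*Its effect on the target.* The image of $\Lambda$ under the map to $(s-s_0)/\eta$ is obtained by setting $y_j=z^j$. This image is $W(z^M)$. Therefore
$$\Big|\int|s-s_0|\,d\Lambda\Big|=\eta M\,\big|\mathbb E|U_1|-\mathbb E|U_0|\big|\ge a_0\eta M .$$

The positive and negative parts of $\Lambda$ have equal mass, at most $2$. After normalization they are two priors with the same data law, and their gap is at least $a_0\eta M/2$. This proves (13) and Theorem 5. ∎

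**Remark.** Suppose $T\ge k/c^2$. In each construction the property is a sum of independent bounded terms, one per source or block, up to an error of at most $2/k$. Its standard deviation is $O(c^3/\sqrt k)$ times the gap. By Chebyshev's inequality, the bounds of Theorem 5 then also hold for the error attained with probability $1/2-o(1)$.

## D Proof of Main Lemmas

### D.1 Proof of Lemma 1

For $j\le G\le h/2$ we have $h^j/h^{\underline j}\le2^j$. Comparing coefficients with $\prod_t(1+2z)^{X_{t,i}}$ gives $0\le g_d(X_i)\le(2N_i)^d$ for $d\le G$. Using $x^d\le e^{dx}$ and the independence of the two groups,
$$\frac{\mathbb E[B_i\,g_d(X_i)^2]}{(8\ell)^{2d}}\le w_i\,\mathbb E\Big(\frac{N_i}{4\ell}\Big)^{2d}\le w_i\,\mathbb Ee^{N_i/32}\le w_ie^{\lambda_i/31}\le e^{\ell/3}.$$
The last step is immediate for $\lambda_i\le8\ell$, and follows from (4) otherwise. By Lemma 3 and $k\ge e^\ell$,
$$\sqrt{\operatorname{Var}\widehat M_d}\le\sqrt{2k}\,e^{\ell/6}\le\sqrt2\,ke^{-\ell/3}.$$
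For the bias, (4) gives
$$\Big|\mathbb E\widehat M_d-\int\Big(\frac x{8\ell}\Big)^dd\mu\Big|=\sum_{i:\lambda_i>8\ell}w_i\Big(\frac{\lambda_i}{8\ell}\Big)^d\le\sum_{i:\lambda_i>8\ell}e^{-\lambda_i/4+\lambda_i/128}\le ke^{-\ell}.$$
Summing over $d\le G$ completes the proof. ∎

### D.2 Proof of Lemma 2

Let $\varsigma^2=\operatorname{Var}N\le\lambda$. The third central moment of $N$ is at most $\lambda$ in absolute value, and the fourth is at most $3\lambda^2+\lambda$.

For $\lambda\ge1$, the first claim follows from $0\le\beta(x)\le(x-1)^2$. For $\lambda<1$, use $\lambda\beta(N/\lambda)\le N^2+N\log(1/\lambda)+1$ and $\mathbb EN^4\lesssim\lambda$.

Now take $N=N_i$ and $\lambda=\lambda_i$; the case $\lambda=0$ is trivial. We have $\phi(\lambda)-\mathbb E\phi(N)=\lambda\,\mathbb E\beta(N/\lambda)$. Taylor's formula with integral remainder gives
$$0\le\beta(x)-\frac{(x-1)^2}{2}+\frac{(x-1)^3}{6}\le\frac{(x-1)^4}{3}\qquad(x\ge0).$$
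Hence, for $\lambda\ge1$,
$$\phi(\lambda)-\mathbb E\phi(N)=\frac{\varsigma^2}{2\lambda}+O(1/\lambda).$$

Next, $\mathbb EV_i=\varsigma^2$ and $0\le V_i\le N$. The map $x\mapsto x(h-x)/(h-1)$ is $1$-Lipschitz on $\{0,\dots,h\}$, so $\operatorname{Var}V_i\le\lambda$. Put $r=V_i/\max\{N,1\}\in[0,1]$. Then $rN=V_i$, and therefore
$$\lambda\big(r-\varsigma^2/\lambda\big)=(V_i-\varsigma^2)+r(\lambda-N).$$
This gives $\|r-\varsigma^2/\lambda\|_2\le2/\sqrt\lambda$. Taking expectations in the same identity,
$$\big|\mathbb Er-\varsigma^2/\lambda\big|=\frac1\lambda\Big|\mathbb E\big[(r-\varsigma^2/\lambda)(\lambda-N)\big]\Big|\le\frac2\lambda .$$
This proves the bias bound for $\lambda\ge1$. For $\lambda<1$ it follows from the first claim and $0\le r\le1$.

The second-moment bound follows from $|\phi(x)-\phi(x')|\le(1+\log m)|x-x'|+1$ on $[0,m]$. ∎

### D.3 Proof of Lemma 5

Consider one source, and put $y=c\theta z$. The identity $e^{-y}e_r(y)=1-\frac1{r!}\int_0^ye^{-u}u^r\,du$ gives
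$$|e^{-y}e_r(y)-1|\le\frac{e^{|y|}|y|^{r+1}}{(r+1)!}.\tag{14}$$
For $r=c$ the right side is at most $\theta(3|z|)^{c+1}$. Multiplying over the sources and using (1) proves the first bound.

Let $\psi$ be the factor of $Z_c$ belonging to this source. It is a symmetric multilinear function of $c$ Bernoulli variables, with mean $e_c(c\theta z)$. Its coefficient on a product of $j$ centered Bernoulli variables is the $j$th derivative of this mean in $\theta$, divided by $c^{\underline j}$. By orthogonality,
$$|e^{-y}|^2\,\mathbb E|\psi|^2=\sum_{j=0}^c\frac{(\theta(1-\theta))^j|cz|^{2j}}{j!\,c^{\underline j}}\,\big|e^{-y}e_{c-j}(y)\big|^2 .$$

The term $j=0$ is at most $\exp(18c\theta|z|^2)$, by (14). For $j\ge1$ we have $|e^{-y}e_{c-j}(y)|\le2^j$. This follows from (14) if $j\le c/2$, and from the bound $e^{2|y|}\le e^{j/3}$ if $j>c/2$. Since $c^{\underline j}\ge(c/e)^j$, the terms with $j\ge1$ sum to at most $\exp(4ec\theta|z|^2)-1$.

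The whole sum is therefore at most $\exp(30c\theta|z|^2)$. Multiplying over the independent sources proves the second bound. ∎

## E Proof of Auxiliary Lemmas

### E.1 Proof of Lemma 3

Let $\zeta_{j,i}$ be the indicator of $\{\xi_j=i\}$, standardized to mean zero and variance one. Set it to zero if the indicator is degenerate. Expand
$$F_i-\mathbb EF_i=\sum_{S\ne\emptyset}a_{i,S}\prod_{j\in S}\zeta_{j,i},$$
so that $\operatorname{Var}F_i=\sum_Sa_{i,S}^2$, with zero coefficients on vanishing products. Let $C_j$ be the covariance matrix of $(\zeta_{j,i})_{i\le k}$. By independence,
$$\operatorname{Var}\Big(\sum_iF_i\Big)=\sum_{S\ne\emptyset}a_S^\top C_S\,a_S,$$
where $C_S$ is the entrywise product of the matrices $C_j$ with $j\in S$.

If $\xi_j$ has law $(p_i)$, then for any function $f$,
$$\operatorname{Var}f(\xi_j)=\frac12\sum_{i\ne i'}p_ip_{i'}\big(f(i)-f(i')\big)^2\le2\sum_ip_i(1-p_i)f(i)^2 .$$
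Hence $0\preceq C_j\preceq2\,\mathrm{Id}$. The diagonal entries of $C_j$ are at most one, so the Schur product theorem gives $C_S\preceq2\,\mathrm{Id}$. ∎

### E.2 Proof of Lemma 4

Let $\mathcal Y=\{1,9\}\cup\{4j^2:1\le j\le c\}$, and define
$$\rho=\delta_0-\sum_{y\in\mathcal Y}b_y\delta_y,\qquad b_y=\prod_{y'\in\mathcal Y\setminus\{y\}}\frac{y'}{y'-y}.$$
By Lagrange interpolation, $\rho$ annihilates all polynomials of degree at most $c+1$. We have
$$\prod_{i\le c,\ i\ne j}\frac{i^2}{|i^2-j^2|}=\frac{2(c!)^2}{(c-j)!\,(c+j)!}\le2,$$
so $|b_{4j^2}|\lesssim j^{-4}$. The weights $b_1$ and $b_9$ are bounded by convergent products. Hence $\int(1+y)\,d|\rho|\lesssim1$.

The positive and negative parts of $\rho$ have the same mass, which lies between $1$ and an absolute constant. Let $U_1^2$ and $U_0^2$ have these normalized parts as their laws, and attach independent uniform signs. This gives the stated support, moment matching and second-moment bound.

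For $u>0$, the interpolation error formula for $1/(y+u)$ gives
$$\int\frac u{y+u}\,\rho(dy)=\prod_{y\in\mathcal Y}\frac y{y+u}\ge e^{-2u},$$
since $\sum_{y\in\mathcal Y}1/y\le2$. Now integrate the representations
$$\sqrt y=\frac1\pi\int_0^\infty\Big(1-\frac u{y+u}\Big)\frac{du}{\sqrt u},\qquad y\log y=\int_0^\infty\Big(\frac y{1+u}-1+\frac u{y+u}\Big)du$$
against $\rho$. They yield $|\int\sqrt y\,d\rho|\ge1/\sqrt{2\pi}$ and $|\int y\log y\,d\rho|\ge1/2$. Dividing by the common mass of the two parts completes the proof. ∎

## References

[AK26] A. Adibi and P. Krysta. Optimal Rényi and logarithmic additive functional entropy estimation. arXiv:2610.28999, 2026.

[CL11] T. T. Cai and M. G. Low. Testing composite hypotheses, Hermite polynomials and optimal estimation of a nonsmooth functional. *Ann. Statist.*, 39(2), 2011.

[GPSV23] S. Garg, C. Pabbaraju, K. Shiragur and G. Valiant. Testing with non-identically distributed samples. arXiv:2311.11194, 2023.

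[HJW18] Y. Han, J. Jiao and T. Weissman. Local moment matching: A unified methodology for symmetric functional estimation and distribution estimation under Wasserstein distance. *COLT*, 2018.

[HJW20] Y. Han, J. Jiao and T. Weissman. Minimax estimation of divergences between discrete distributions. *IEEE J. Sel. Areas Inf. Theory*, 2020. arXiv:1605.09124.

[HS21] Y. Han and K. Shiragur. On the competitive analysis and high accuracy optimality of profile maximum likelihood. *SODA*, 2021.

[JHW18] J. Jiao, Y. Han and T. Weissman. Minimax estimation of the $L_1$ distance. *IEEE Trans. Inf. Theory*, 64(10), 2018.

[JVHW15] J. Jiao, K. Venkat, Y. Han and T. Weissman. Minimax estimation of functionals of discrete distributions. *IEEE Trans. Inf. Theory*, 61(5), 2015.

[LNS99] O. Lepski, A. Nemirovski and V. Spokoiny. On estimation of the $L_r$ norm of a regression function. *Probab. Theory Related Fields*, 113(2), 1999.

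[TKV17] K. Tian, W. Kong and G. Valiant. Learning populations of parameters. *NeurIPS*, 2017.

[VKVK19] R. K. Vinayak, W. Kong, G. Valiant and S. Kakade. Maximum likelihood estimation for learning populations of parameters. *ICML*, 2019.

[VV11a] G. Valiant and P. Valiant. Estimating the unseen: an $n/\log n$-sample estimator for entropy and support size, shown optimal via new CLTs. *STOC*, 2011.

[VV11b] G. Valiant and P. Valiant. The power of linear estimators. *FOCS*, 2011.

[Wan26] Q. Wang. Settling the sample complexity of Rényi entropy estimation. arXiv:2610.10389, 2026.

[WY16] Y. Wu and P. Yang. Minimax rates of entropy estimation on large alphabets via best polynomial approximation. *IEEE Trans. Inf. Theory*, 62(6), 2016.
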